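\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\P{{\bf P}}
\def\CC{{\bf C}}
\def\O{{\cal O}}
\def\E{{\cal E}}
\def\HH{{\cal H}}
\def\U{{\cal U}}
\def\TT{{\bf T}}
\def\Hom{{\rm Hom}}

\begin{document}

\begin{center}
{\Large \bf Arbitrary obstructions to deformations of}\\
{\Large \bf surjective holomorphic maps onto Fano manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We construct a Fano manifold $X$ of Picard number 3 with the following
property. For every projective scheme $M$, there is a simply connected
projective manifold $Y$ such that an open subscheme of the space of finite
surjective morphisms $Y\to X$ is smooth and surjective over $M$. Thus every
singularity occurs, up to a smooth factor, among the deformation spaces of
surjective morphisms onto one fixed target. The same holds for a smooth
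rational threefold and, with generically finite morphisms, for a Fano
threefold of Picard number 1 with quotient singularities. This is the
opposite of the unobstructedness known for non-uniruled targets and for a
large class of Fano manifolds of Picard number 1. The main step is to realize
an arbitrary system of quadrics by the nilpotent elements of a normal graded
ring modulo two parameters.
\end{abstract}

\medskip
2020MSC: 14J45, 14D15, 32H02

\bigskip
\section{Introduction}

All schemes are defined over $\CC$, and varieties and manifolds are
irreducible. Line bundles are written additively. Line bundles and their
sections keep their names when they are pulled back.

\medskip
For projective varieties $X$ and $Y$, let $\Hom^s(Y,X)$ be the open subscheme
of $\Hom(Y,X)$ which parametrizes surjective morphisms. A surjective morphism
is {\it unobstructed} if it is a smooth point of this scheme. Surjectivity
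has a strong effect on deformation theory, as the following two results show.

\medskip
{\bf Theorem 1.1} {\it Let $X$ and $Y$ be normal projective varieties.

(1) {\rm [HKP]} If $X$ is not uniruled, then $\Hom^s(Y,X)$ is smooth and its
components are abelian varieties.

(2) {\rm [H]} If $X$ is a Fano manifold of Picard number 1 with non-linear or
finite variety of minimal rational tangents, then $\Hom^s(Y,X)$ is smooth and
its components are orbits of the identity component of ${\rm Aut}(X)$.}

\medskip
The set-theoretic part of (2) is due to Hwang and Mok [HM1], [HM2]. Kebekus
and Peternell [KP] showed that, apart from a torus of deformations like the
one in (1), a surjective morphism deforms only along the fibers of the
rationally connected quotient of the target. So the essential case left by
Theorem 1.1 is that of rationally connected targets, and in particular of
Fano manifolds of arbitrary Picard number.

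One source of singularities is already visible for $X=\P^n$. The pull-back of
$\O(1)$ can move in ${\rm Pic}(Y)$, and its sections need not move with it.
This cannot happen when $Y$ is simply connected. In that case $\Hom(Y,X)$ is
smooth for every projective toric manifold $X$, by the description of
morphisms in [C]. One is thus led to the following question.

\medskip
{\bf Question 1.2} {\it Is every surjective morphism from a simply connected
projective manifold onto a projective manifold $X$ unobstructed? Is this true
at least when $X$ is Fano?}

\medskip
We show that the answer is negative in the strongest sense. Even for one
fixed target, there is no restriction on the obstructions.

\medskip
{\bf Theorem 1.3} {\it Let $X$ be one of the following varieties, which are
defined in Section 2.

(1) The smooth rational threefold $X_3$, a $\P^1$-bundle over the Hirzebruch
surface ${\bf F}_3$.

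(2) The Fano manifold $X_n$ of dimension $n\geq 8$ and Picard number 3.

(3) The Fano threefold $W=\{x^2=t_0z_0+t_1z_1\}\subset\P(1,1,3,5,5)$, which
has Picard number 1 and quotient singularities.

\noindent Then for every projective scheme $M$, there exist a simply
connected projective manifold $Y$ with $\dim Y=\dim X$, an open subscheme
$\U\subset\Hom^s(Y,X)$ and a smooth surjective morphism $\U\to M$. In cases
(1) and (2), all morphisms $Y\to X$ parametrized by $\U$ are finite.}

\medskip
The scheme $M$ may be reducible or non-reduced. Every germ of a scheme of
finite type is a germ of a projective scheme, so we obtain the following.

\medskip
{\bf Corollary 1.4} {\it Fix $X$ as in Theorem 1.3, and let $Y$ run through
the simply connected projective manifolds. Then every singularity of finite
type over $\CC$ occurs on some $\Hom^s(Y,X)$, up to a smooth factor. These
schemes can have generically non-reduced components, and every projective
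variety is rationally dominated by one of their components.}

\medskip
In the language of Vakil [V], surjective morphisms onto $X$ satisfy Murphy's
law over $\CC$. Case (2) shows that the smoothness in Theorem 1.1 (2) does
not extend to all Fano manifolds. Case (3) shows that it does not extend to
Fano orbifolds of Picard number 1. We do not treat Fano manifolds of Picard
number 2, nor those of Picard number 1 which are left open in [H].

Obstructed morphisms have long been known, see [AN]. Mukai and Nasu [MN]
found a generically non-reduced component in the space of morphisms from a
curve to a cubic threefold. In the examples of [V], the variety, subvariety
or sheaf under study is itself deformed. In Theorem 1.3, the source and the
target are both held fixed, the morphisms are surjective, and the target does
not depend on $M$.

\medskip
Here is the idea in the case of $X_3$. A covering of ${\bf F}_3$ is obtained
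from a polarized surface together with parameters $\tau_0,\tau_1,\xi$ of
degrees $1,1,3$ in its section ring $R$. The pull-back of the $\P^1$-bundle
$X_3$ remembers the class of $\xi^2$ in $R/(\tau_0,\tau_1)$. So replacing
$\xi$ by $\xi+g$ deforms the induced covering of $X_3$ with fixed source when
$$2\xi g+g^2\in(\tau_0,\tau_1).$$
If $R$ is Cohen--Macaulay, the solutions near $g=0$ form a linear space. In
general, $\xi$ annihilates some nilpotent elements of $R/(\tau_0,\tau_1)$,
and on these the equation becomes $g^2=0$. We arrange that this is any given
system of quadratic equations. Our ring $R$ is modeled on the Segre product
of the cones over two curves, a classical example of a normal ring which need
not be Cohen--Macaulay.

The targets are introduced in Section 2. In Section 3, we realize a given
system of quadrics on a family of curves. The degree bound obtained there is
what allows the target to be fixed. The source $Y$ is built from this family
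in Section 4, and the equations of $\Hom(Y,X)$ are computed in Section 5. The
proof is completed in Section 6.

\section{The targets}

We treat two cases simultaneously. In each of them we fix integers $r,k$, a
quadratic form $q(x_1,\ldots,x_k)$ and a sextic form $\psi(t_2,\ldots,t_r)$.

\medskip
{\it Case I.} \ $r=1$, \ $k=1$, \ $q=x_1^2$, \ $\psi=0$.

{\it Case II.} \ $r\geq5$, \ $k=2$, \ $q=x_1x_2$, \ $\psi=t_2^6+\cdots+t_r^6$.

\medskip
Let $\TT$ be the projective toric manifold whose Picard group has basis
$F,H,\Xi$ and whose homogeneous coordinates have the following classes.
$$
\begin{array}{c|c|c|c|c}
t_0,\ldots,t_r & y & x_1,\ldots,x_k & w & z_0,z_1\\ \hline
F & H-3F & H & \Xi-2H & \Xi-F
\end{array}
$$
It is the quotient of $\{t\neq0,\ (y,x)\neq0,\ (w,z)\neq0\}$ by $(\CC^*)^3$.
There are projections $\TT\to Z\to\P^r$. Here $Z$ is a $\P^k$-bundle with
fiber coordinates $y,x$, and $\TT\to Z$ is a $\P^2$-bundle with fiber
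coordinates $w,z$. Put $\varphi=q(x)+y^2\psi(t)\in H^0(Z,2H)$ and define
$$X=X_{r+k+1}:=\{t_0z_0+t_1z_1=\varphi\,w\}\subset\TT.$$
This is a divisor of class $\Xi$. From now on, $X$ denotes this variety.

\medskip
{\bf Proposition 2.1} {\it $X$ is a rational projective manifold of dimension
$r+k+1$ and Picard number 3. In Case I, it is a $\P^1$-bundle over
${\bf F}_3$. In Case II, it is Fano.}

\medskip
{\it Proof}. In Case I, we have $Z={\bf F}_3$ and $t_0,t_1$ have no common
zero, so the assertions are clear.

In Case II, the form $q+\psi$ has its only critical point at the origin, and
$y$ does not vanish where $x=0$. Hence $t_0,t_1,\varphi$ cut out a
submanifold of codimension 3 in $Z$ transversally, and $X$ is smooth. The
projection $X\to Z$ is a Zariski locally trivial $\P^1$-bundle away from this
submanifold, whose inverse image has codimension 2 in $X$. So $X$ is rational
of Picard number 3.

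The line bundles $F$, $H$ and $\Xi$ are globally generated on $\TT$, and no
curve has degree zero for all three. Thus any combination of them with
positive coefficients is ample. By adjunction,
$$-K_X=(r-4)F+(k-1)H+2\Xi,$$
which is ample in Case II. $\Box$

\medskip
{\bf Proposition 2.2} {\it Let $W=\{x^2=t_0z_0+t_1z_1\}\subset
\P(1,1,3,5,5)$, where $t_i,x,z_i$ have weights $1,3,5$. Then $W$ is a Fano
threefold of Picard number 1 with quotient singularities. There is a
birational morphism $\rho:X_3\to W$ which restricts to the isomorphism
$\{yw\neq0\}\to\{t\neq0\}$ given by setting $y=w=1$ and $x_1=x$.}

\medskip
{\it Proof}. The affine cone over $W$ is a non-degenerate quadric in $\CC^5$.
It is factorial and smooth away from the origin, and $\CC^*$ acts freely on
it in codimension 1. So $W$ has quotient singularities, its class group is
generated by $\O(1)$, and $-K_W=\O(9)$. Define
$$\rho=[\,t_0y^{2/5}w^{1/5}:t_1y^{2/5}w^{1/5}:x_1y^{1/5}w^{3/5}:z_0:z_1\,].$$
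A monomial of weighted degree $5j$ in these five expressions has integral
exponents and is a section of $j(\Xi-F)$. The five expressions satisfy the
equation of $W$. At a common zero we would have $z=0$, hence $w\neq0$, hence
$y=0$ and $x_1\neq0$. This contradicts the equation of $X_3$, so $\rho$ is a
morphism. The last assertion is immediate from the formula. $\Box$

\section{Families of curves with prescribed quadratic relations}

Fix $N\geq1$. By a {\it good family} we mean a surjective morphism
$\pi:P\to\P^N$ from a simply connected projective manifold, all of whose
scheme-theoretic fibers $P_p$ are integral of the same dimension. Such a
morphism is flat, and its fibers are local complete intersections.

We use the following form of Bertini's theorem, due to Benoist
[B, Th\'eor\`eme 1.4 (ii)]. Consider a flat family of integral subvarieties
of a projective space, over a base of dimension $N$. Assume that its members
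have dimension $\geq2$ and have no closed point of depth 1. Then a general
hypersurface of degree $\geq N+2$ meets {\it every} member in an integral
subscheme of codimension 1.

\medskip
{\bf Proposition 3.1} {\it Let $\pi:P\to\P^N$ be a good family with fibers of
dimension $\geq2$. Let ${\cal A}$ be a $\pi$-ample line bundle, and let
${\cal F}_i$ be finitely many vector bundles on $P$. Then there is a divisor
$P'\subset P$ with the following properties.

(a) $P'\to\P^N$ is a good family, and $P'$ is linearly equivalent to a
positive multiple of ${\cal A}$ modulo $\pi^*{\rm Pic}(\P^N)$.

(b) For all $p\in\P^N$ and all $i$, the restriction
$H^j(P_p,{\cal F}_i)\to H^j(P'_p,{\cal F}_i)$ is bijective for $j=0$ and
injective for $j=1$.}

\medskip
{\it Proof}. We may assume that ${\cal A}$ is very ample. For $d\gg0$, the
higher direct images of ${\cal F}_i^*\otimes\omega_\pi(d{\cal A})$ vanish. By
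base change, so does its higher cohomology on every fiber. Serre duality
gives $H^j(P_p,{\cal F}_i(-d{\cal A}))=0$ for $j=0,1$ and all $p$.

Let $P'\in|d{\cal A}|$ be general. It is smooth, and its fibers are integral
divisors in the $P_p$ by Benoist's theorem. It is simply connected by the
Lefschetz theorem, because $\dim P\geq3$. The vanishing above gives (b).
$\Box$

\medskip
Let $a,b$ be homogeneous coordinates on $\P^1$ and put $\Phi=\O_{\P^1}(1)$.
Let $\eta\in H^1(\P^1,-2\Phi)$ be the class of the Koszul sequence
$$0\to\O(-2\Phi)\to\O(-\Phi)^{\oplus2}\stackrel{(a,b)}{\longrightarrow}\O\to0.$$
Let $Q$ be a section of a line bundle ${\cal L}$ on a scheme over $\P^1$.
Pulling back the sequence, we see that
\begin{equation}
Q\in a\,H^0({\cal L}-\Phi)+b\,H^0({\cal L}-\Phi)
\iff Q\eta=0\ \mbox{ in }H^1({\cal L}-2\Phi). \tag{3.1}
\end{equation}

\medskip
{\bf Proposition 3.2} {\it Let $V$ be a vector space of finite dimension
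$\geq2$ and let $\Lambda\subset S^2V$ be a subspace. There exist a good
family of curves $\pi:B'\to\P^N$, a morphism $B'\to\P^1$ for which
$B'\to\P^1\times\P^N$ is finite, a line bundle $G$ on $B'$ and a linear map
$V\to H^0(B',G)$, such that the following hold for every fiber $C$ of $\pi$.

(a) The maps $V\to H^0(C,G)$ and $H^0(\P^1,3\Phi)\to H^0(C,3\Phi)$ are
bijective, and $H^0(C,G-\Phi)=0$.

(b) Regard $Q\in S^2V$ as a section of $2G$. If $Q\in\Lambda$, then $Q\eta=0$
in $H^1(B',2G-2\Phi)$. If $Q\notin\Lambda$, then $Q\eta\neq0$ in
$H^1(C,2G-2\Phi)$.

(c) $G\cdot C<\frac32\,\Phi\cdot C$.}

\medskip
{\it Proof}. We first obtain (a) and (b) on a manifold of large dimension.
Write $\dim V=\nu+1$ and $\dim\Lambda=l$. On $P_0=\P^1\times\P^\nu$, put
$G_0=\O(0,1)$ and identify $H^0(P_0,G_0)$ with $V$. Put
${\cal L}=2G_0-2\Phi$, so that $H^1(P_0,{\cal L})=S^2V\cdot\eta$. The
inclusion $\Lambda\subset S^2V$ is then the class of an extension
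$$0\to\O\to\E\to\Lambda\otimes\O(-{\cal L})\to0 .$$
Let $P_1={\rm Proj}\,{\rm Sym}\,\E$, let $\Delta$ be its tautological line
bundle, and put $G=G_0+\Delta$. The inclusion $\O\to\E$ is a section of
$\Delta$, and multiplication by it gives $V\to H^0(P_1,G)$. The line bundles
\begin{equation}
3\Phi,\quad G,\quad G-\Phi,\quad 2G-2\Phi \tag{3.2}
\end{equation}
on $P_1$ have the same cohomology as the vector bundles
\begin{equation}
\O(3\Phi),\quad \E(G_0),\quad \E(G_0-\Phi),\quad S^2\E({\cal L}) \tag{3.3}
\end{equation}
on $P_0$. Since $2\Phi-G_0$, $\Phi-G_0$ and $G_0-\Phi$ have no sections, (a)
holds with $P_1$ in place of $C$.

The class $Q\eta$ on $P_1$ is the image of $Q\eta\in H^1(P_0,{\cal L})$ under
the inclusions
$$\O({\cal L})\subset\E({\cal L})\subset S^2\E({\cal L}).$$
On $H^1$, the first inclusion has kernel $\Lambda\cdot\eta$, by the
definition of $\E$. The second is injective on $H^1$, because its cokernel
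$S^2\Lambda\otimes\O(-{\cal L})$ has no sections. So $Q\eta=0$ on $P_1$ if
and only if $Q\in\Lambda$.

We now cut down to curves. This is done in two stages, in order to get (c).
Apply Proposition 3.1 $\nu$ times, starting from $P_0\times\P^N$, with
${\cal A}=\Phi+\nu G_0$ and the bundles (3.3). We obtain a good family of
curves $B_0\subset P_0\times\P^N$. Both $\Phi$ and $G_0$ have degree
$\nu^\nu$ on the class $(\Phi+\nu G_0)^\nu$. Hence every fiber $C_0$ of
$B_0$ satisfies
$$G_0\cdot C_0=\Phi\cdot C_0>0 .$$
Thus ${\cal L}$ has degree 0 on the integral curve $C_0$, and $\E|_{C_0}$ is
nef of degree 0.

The projective bundle $B_0\times_{P_0}P_1$ is a good family with fibers of
dimension $l+1$. On each fiber, $\Delta^{l+1}=0$, the classes $G_0$ and
$\Phi$ are numerically equivalent, and $\Phi+(2l+1)\Delta$ is ample. Apply
Proposition 3.1 $l$ times, with ${\cal A}=\Phi+(2l+1)\Delta$ and the bundles
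(3.2). Let $B'$ be the resulting good family of curves. The class of a fiber
$C$ is a positive multiple of $(\Phi+(2l+1)\Delta)^l$. Therefore
$\Phi\cdot C>0$ and
$$\frac{G\cdot C}{\Phi\cdot C}=1+\frac{\Delta\cdot C}{\Phi\cdot C}
=1+\frac{l}{2l+1}<\frac32 .$$
Since every $C$ is integral, $B'\to\P^1\times\P^N$ is finite.

For the bundles (3.2), restriction from $P_1$ to $C$ is bijective on $H^0$
and injective on $H^1$. This gives (a) and the second assertion of (b). The
first assertion of (b) follows by pulling back from $P_1$ to $B'$. $\Box$

\section{Construction of the source}

Take $N=r+k-1$, and let $V,\Lambda,B',G$ be as in Proposition 3.2. Put
$A=\O_{\P^N}(1)$. By Proposition 3.2 (c), $3\Phi-G$ is ample on every fiber
of $\pi$. So we can fix $e\geq1$ such that both
$$T:=\Phi+eA\qquad\mbox{and}\qquad L:=3\Phi+eA-G$$
are ample on $B'$. Choose $m\geq3$ such that $mL$ is very ample. Let
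$B\to B'$ be the cyclic covering of degree $m$ branched along a smooth member
of $|mL|$, and let $s\in H^0(B,L)$ be the tautological section. The manifold
$B$ has dimension $r+k$. Its section ring $R=\bigoplus_jR_j$ with respect to
$T$ decomposes as
\begin{equation}
R_j=H^0(B,jT)=\bigoplus_{i=0}^{m-1}s^i\,H^0(B',jT-iL). \tag{4.1}
\end{equation}

The manifold $B$ is simply connected. Indeed, the complement of a smooth very
ample divisor in a simply connected projective manifold of dimension $\geq2$
has abelian fundamental group. This is a special case of
[N, Proposition 3.27] for surfaces, and follows in general by taking a
surface section. The group is therefore generated by a meridian. The
fundamental group of $B\setminus\{s=0\}$ is then generated by the $m$-th
power of this meridian, which is contractible in $B$.

\medskip
Choose general sections
$$\tau_0,\ldots,\tau_r\in H^0(\P^1\times\P^N,T),\qquad
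\xi_1,\ldots,\xi_k\in H^0(\P^1\times\P^N,3T),$$
and regard them as elements of $R$. Define
$$I=(\tau_0,\tau_1)\subset R,\qquad D=\{\tau_0=\tau_1=0\}\subset B,\qquad
\Sigma=\{\tau_0=\cdots=\tau_r=0\}\subset D .$$
The sections coming from $\P^1\times\P^N$ generate $T$ and $3T$ on $B$. By
generic smoothness, $(\tau,\xi)$ is transversal to any finitely many given
smooth locally closed subsets of $\CC^{r+1+k}$ that are invariant under
$\CC^*$, acting with weight 1 on $t$ and weight 3 on $x$. So we may assume the
following.

\medskip
(T1) $D$ and $\Sigma$ are smooth of codimension $2$ and $r+1$, and
$\xi_1,\ldots,\xi_k$ have no common zero on $\Sigma$.

(T2) In Case II, each of the three systems
$$(\tau_0,\tau_1,\xi_1,\xi_2),\qquad(\tau_0,\tau_1,q(\xi)+\psi(\tau)),
\qquad(\tau_0,\ldots,\tau_r,q(\xi))$$
has independent differentials along its zero set in $B$.

\medskip
For $i=0,1$, write $\tau_i=a\alpha_i+b\beta_i$, where $\alpha_i$ and
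$\beta_i$ are forms of degree $e$ on $\P^N$. By generality, the determinant
$\delta=\alpha_0\beta_1-\alpha_1\beta_0$ is a non-zero reduced form of degree
$2e$. We have
\begin{equation}
a\delta=\beta_1\tau_0-\beta_0\tau_1,\qquad
b\delta=\alpha_0\tau_1-\alpha_1\tau_0. \tag{4.2}
\end{equation}
Note that $\delta sV\subset R_3$, because $2eA+L+G=3T$. The next proposition
describes the nilpotent elements mentioned in the Introduction.

\medskip
{\bf Proposition 4.1} {\it (a) The space of elements of $R_3$ vanishing on
$D$ is $I_3\oplus\delta sV$.

(b) $\xi_j\,\delta sV\subset I_6$ for every $j$.

(c) For $Q\in S^2V$, we have $\delta^2s^2Q\in I_6$ if and only if
$Q\in\Lambda$.}

\medskip
{\it Proof}. (a) By (4.2), $\delta$ vanishes on $D$. The $s$-component of
$R_2$ in (4.1) is $s\,H^0(B',G-\Phi+eA)$, which is zero by Proposition
3.2 (a). So $I_3$ has no $s$-component and $I_3\cap\delta sV=0$.

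Conversely, suppose that $g=\sum s^ig_i\in R_3$ vanishes on $D$. Since $D$ is
the inverse image of the scheme $D'=\{\tau_0=\tau_1=0\}\subset B'$, each
$g_i$ vanishes on $D'$. For $i\geq2$, the bundle $3T-iL$ has negative degree
on the fibers of $\pi$ by Proposition 3.2 (c). Hence $g_i=0$.

By Proposition 3.2 (a) and base change,
$\pi_*\O(3\Phi)=H^0(\P^1,3\Phi)\otimes\O$ and $\pi_*\O(G)=V\otimes\O$. The
first equality shows that $g_0$ comes from $\P^1\times\P^N$. It vanishes on
the complete intersection $\{\tau_0=\tau_1=0\}$ there, because
$B'\to\P^1\times\P^N$ is faithfully flat. As $H^1(\P^1\times\P^N,T)=0$, the
Koszul sequence gives $g_0\in I_3$.

The second equality shows that
$$g_1\in H^0(B',G+2eA)=V\otimes H^0(\P^N,2eA).$$
Let $p\in\P^N$ be a zero of $\delta$, and let $C$ be the fiber over $p$. On
$C$, both $\tau_0$ and $\tau_1$ are multiples of one non-zero linear form
$\ell(a,b)$. The divisor $\{\ell=0\}\subset C$ is thus a subscheme of $D'$,
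and $g_1|_C\in\ell\cdot H^0(C,G-\Phi)=0$. So the $V$-valued form $g_1$ of
degree $2e$ vanishes at every zero of $\delta$. Since $\delta$ is reduced of
the same degree, $g_1\in\delta V$.

(b) Each $\xi_j$ lies in the ideal generated by $a$ and $b$, so this follows
from (4.2).

(c) If $Q\in\Lambda$, then $Q=ah+bh'$ with $h,h'\in H^0(B',2G-\Phi)$, by
(3.1) and Proposition 3.2 (b). Then $\delta^2s^2Q\in I_6$ by (4.2).

Conversely, suppose that $\delta^2s^2Q\in I_6$. Taking $s^2$-components in
(4.1), we get
$$\delta^2Q=\tau_0h_0+\tau_1h_1,\qquad h_0,h_1\in H^0(B',2G-\Phi+3eA).$$
Restrict this to a fiber $C$ over a point where $\delta\neq0$. By (3.1),
$Q\eta=0$ on $C$. Hence $Q\in\Lambda$ by Proposition 3.2 (b). $\Box$

\medskip
Let $\tilde B\to B$ be the blow-up of $\Sigma$. Let $E$ be the exceptional
divisor, and let $\varepsilon\in H^0(\tilde B,E)$ be its equation. By (T1),
the formulas
$$t_i=\tau_i/\varepsilon,\qquad y=\varepsilon^3,\qquad x_j=\xi_j$$
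define a morphism $\tilde B\to Z$. On $\tilde B$ we have $F=T-E$, $H=3T$ and
$\varphi=q(\xi)+\psi(\tau)$. Our source is
$$Y:=X\times_Z\tilde B .$$
It is the divisor $t_0z_0+t_1z_1=\varphi w$ in the $\P^2$-bundle
$\tilde\TT=\TT\times_Z\tilde B$.

\medskip
{\bf Proposition 4.2} {\it $Y$ is a simply connected projective manifold, and
the projection $Y\to X$ is finite and surjective.}

\medskip
{\it Proof}. A curve in $\tilde B$ of $H$-degree zero is contracted in $B$,
so it has positive $F$-degree. Thus $\tilde B\to Z$ is finite. It is
surjective because the dimensions agree. The same then holds for $Y\to X$.

For smoothness, it suffices to show that $t_0,t_1,\varphi$ have independent
differentials along their common zero set in $\tilde B$. In Case I this set
is empty. In Case II, the assertion holds off $E$ by (T2). A common zero on
$E$ lies over a point of $\Sigma$ where $q(\xi)=0$. At such a point,
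$\tau_0,\ldots,\tau_r,q(\xi)$ are local coordinates by (T2). Hence
$t_0,t_1,q(\xi)$ are part of a coordinate system on the blow-up, and
$\varphi=q(\xi)+\varepsilon^6\psi(t)$ has the same differential as $q(\xi)$
along $E$.

So $Y$ is smooth. It is connected and birational to $B\times\P^1$, hence
simply connected. $\Box$

\section{Equations of the space of morphisms}

Let $\Theta\subset R_1$ be the span of $\tau_0,\ldots,\tau_r$, and let
$\Theta_0$ be the span of $\tau_0,\tau_1$.

\medskip
{\bf Proposition 5.1} {\it On $Y$ we have
$$H^0(F)=\varepsilon^{-1}\Theta,\qquad H^0(H-3F)=\CC y,\qquad H^0(H)=R_3,$$
$$H^0(\Xi-2H)=\CC w,\qquad
H^0(\Xi-F)=\CC z_0\oplus\CC z_1\oplus\varepsilon R_5\,w .$$}

{\it Proof}. The divisor $Y\subset\tilde\TT$ has class $\Xi$. So a line
bundle ${\cal L}$ on $\tilde B$ has the same sections on $Y$ as on
$\tilde B$. Moreover, if $H^0(\tilde B,{\cal L})=H^1(\tilde B,{\cal L})=0$,
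then $H^0(Y,\Xi+{\cal L})=H^0(\tilde\TT,\Xi+{\cal L})$, which is
$$H^0(\tilde B,{\cal L}+F)\,z_0\oplus H^0(\tilde B,{\cal L}+F)\,z_1
\oplus H^0(\tilde B,{\cal L}+2H)\,w .$$
This applies to ${\cal L}=-2H$ and to ${\cal L}=-F=E-T$. Indeed, these have
the same cohomology as $-6T$ and $-T$ on $B$, where Kodaira vanishing
applies.

The sections of $T$ vanishing on $\Sigma$ form the space $\Theta$. This
follows from the Koszul complex, since $H^i(B,-iT)=0$ for
$1\leq i\leq r<\dim B$. Finally, we have $H-3F=3E$ and $2H-F=5T+E$, and
adding an effective exceptional divisor creates no new sections. $\Box$

\medskip
Let $\HH$ be the scheme of triples $(\tau',\xi',h)$, where

\medskip
(i) $\tau'=(\tau'_0,\ldots,\tau'_r)$ is a basis of $\Theta$ with
$\tau'_0,\tau'_1\in\Theta_0$;

(ii) $\xi'\in R_3^{\,k}$, and its components have no common zero on $\Sigma$;

(iii) $h=(h_0,h_1)\in R_5^{\,2}$, and the following equation holds in $R_6$:
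\begin{equation}
q(\xi')+\psi(\tau')-q(\xi)-\psi(\tau)=\tau_0h_0+\tau_1h_1. \tag{5.1}
\end{equation}
Given such a triple, define $\gamma\in{\rm GL}_2$ by
$(\tau'_0,\tau'_1)\gamma=(\tau_0,\tau_1)$. Regard $z$ and $h$ as column
vectors, and put
\begin{equation}
t'=\tau'/\varepsilon,\quad y'=y,\quad x'=\xi',\quad w'=w,\quad
z'=\gamma(z+\varepsilon hw). \tag{5.2}
\end{equation}
These sections define a morphism $Y\to\TT$. Its image lies in $X$, because
on $Y$
$$t'_0z'_0+t'_1z'_1=(\varphi+\tau_0h_0+\tau_1h_1)\,w
=(q(x')+y'^2\psi(t'))\,w'.$$
The construction works in families, so it gives a morphism
$\HH\to\Hom(Y,X)$.

\medskip
{\bf Proposition 5.2} {\it The morphism $\HH\to\Hom(Y,X)$ is \'etale, and its
image consists of finite surjective morphisms. If two points of $\HH$ with
values in a scheme $S$ have the same image, then their entries $\xi'$ differ
by a unit of $H^0(S,\O_S)$.}

\medskip
{\it Proof}. Each morphism (5.2) pulls back $F+H+\Xi$ to the same line bundle
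as the projection $Y\to X$ does. This line bundle is ample by Proposition
4.2. So the morphism is finite, and therefore surjective.

By [C], a morphism from a scheme to $\TT$ is the same thing as three line
bundles $F,H,\Xi$ with sections $t,y,x,w,z$ of the prescribed classes, up to
isomorphism, such that none of the tuples $t$, $(y,x)$, $(w,z)$ has a common
zero. An automorphism of a line bundle on $Y\times S$ is a unit on $S$. This
proves the last assertion.

Let $({\bf A},\mathfrak m)$ be a local Artin $\CC$-algebra with residue field
$\CC$. Consider a deformation over ${\bf A}$ of the morphism given by a
closed point of $\HH$. We must show that it comes from a unique deformation
of that point. Since $H^1(Y,\O_Y)=0$, the three line bundles deform
trivially. So the deformation is given by sections $t',y',x',w',z'$ with
coefficients in ${\bf A}$ which lift the given ones. They are unique up to
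the action of $(1+\mathfrak m)^3$. By Proposition 5.1,
$$t'=\tau'/\varepsilon,\quad y'=c_1y,\quad x'=\xi',\quad w'=c_2w,\quad
z'=\gamma(z+\varepsilon hw).$$
Here $c_1,c_2\in1+\mathfrak m$ and $\gamma\in{\rm GL}_2({\bf A})$, and the
components of $\tau',\xi',h$ lie in $\Theta\otimes{\bf A}$,
$R_3\otimes{\bf A}$, $R_5\otimes{\bf A}$ respectively.

The section $t'_0z'_0+t'_1z'_1-(q(x')+y'^2\psi(t'))w'$ of $\Xi$ on
$\tilde\TT\times{\rm Spec}\,{\bf A}$ vanishes on
$Y\times{\rm Spec}\,{\bf A}$. So it equals $c_3(t_0z_0+t_1z_1-\varphi w)$
for some $c_3\in1+\mathfrak m$. The group $(1+\mathfrak m)^3$ acts on
$c_1,c_2,c_3$ through the characters $H-3F$, $\Xi-2H$, $\Xi$. These are
linearly independent, and $1+\mathfrak m$ is uniquely divisible. Hence there
is a unique representative with $c_1=c_2=c_3=1$.

For this representative, the coefficients of $z_0,z_1$ give
$(\tau'_0,\tau'_1)\gamma=(\tau_0,\tau_1)$, and the coefficient of $w$ gives
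(5.1). Thus $(\tau',\xi',h)$ is the required ${\bf A}$-valued point of $\HH$,
and it is unique. $\Box$

\medskip
For $v=(v_1,\ldots,v_k)\in V^k$, we regard $q(v)$ as an element of $S^2V$.
Define a closed subscheme of $V^k$ by
$$K_\Lambda:=\{v\in V^k:\ q(v)\in\Lambda\}.$$
Let $\Gamma={\rm SO}(q)$, acting on $\HH$ through the entry $\xi'$. In Case I
this group is trivial. In Case II it is $\CC^*$, acting by
$(\xi'_1,\xi'_2)\mapsto(c\xi'_1,c^{-1}\xi'_2)$. Let $\HH_o\subset\HH$ be the
closed subscheme defined by
$$\xi'|_D=\xi|_D,\qquad\tau'_i\equiv\tau_i\bmod\Theta_0\quad(2\leq i\leq r).$$
By Proposition 4.1 (a), on $\HH_o$ we can write uniquely
\begin{equation}
\xi'=\xi+g+\delta sv,\qquad g\in I_3^{\,k},\quad v\in V^k. \tag{5.3}
\end{equation}

\medskip
{\bf Proposition 5.3} {\it (a) The action map $\Gamma\times\HH_o\to\HH$ is an
open immersion.

(b) The entry $v$ in (5.3) defines a smooth surjective morphism
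$\HH_o\to K_\Lambda$.}

\medskip
{\it Proof}. (a) Let ${\cal S}$ be the scheme of pairs $(\bar\tau,\bar\xi)$,
where $(\bar\tau_2,\ldots,\bar\tau_r)$ is a basis of $\Theta/\Theta_0$,
where $\bar\xi\in H^0(D,3T)^k$, and where
$$q(\bar\xi)+\psi(\bar\tau)=q(\xi)+\psi(\tau)\quad\mbox{on }D.$$
Restriction to $D$ is a $\Gamma$-equivariant morphism $\HH\to{\cal S}$. Its
fiber over the point $o=(\tau,\xi)$ is $\HH_o$, and the stabilizer of $o$ is
trivial. It suffices to prove that the Zariski tangent space of ${\cal S}$ at
$o$ has dimension $\dim\Gamma$. For then the orbit of $o$ is an open
subscheme of ${\cal S}$, and its inverse image is $\Gamma\times\HH_o$.

In Case I, a tangent vector is a section $\dot\xi_1$ on $D$ with
$2\xi_1\dot\xi_1=0$. It is zero, because $\xi_1$ vanishes nowhere on
$D=\Sigma$.

In Case II, a tangent vector consists of $\dot\xi_1,\dot\xi_2\in H^0(D,3T)$
and linear forms $\dot\tau_2,\ldots,\dot\tau_r$ in $\tau_2,\ldots,\tau_r$,
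such that
$$\xi_2\dot\xi_1+\xi_1\dot\xi_2+6\sum_{i=2}^r\tau_i^5\dot\tau_i=0
\quad\mbox{on }D.$$
By (T1) and (T2), the set $D\cap\{\xi_1=\xi_2=0\}$ has dimension $r-2$, and
$\tau_2,\ldots,\tau_r$ have no common zero on it. As $T$ is ample, they map
it onto $\P^{r-2}$. So $\sum\tau_i^5\dot\tau_i$ is zero as a polynomial in
$\tau_2,\ldots,\tau_r$. The monomials $\tau_i^5\tau_j$ are distinct, hence
all $\dot\tau_i$ vanish.

Now $D$ is a connected projective manifold, on which the divisors of $\xi_1$
and $\xi_2$ have no common component. Therefore
$\xi_2\dot\xi_1+\xi_1\dot\xi_2=0$ implies
$(\dot\xi_1,\dot\xi_2)=c\,(\xi_1,-\xi_2)$ for a constant $c$. The tangent
space has dimension 1, as required.

(b) Substitute (5.3) into (5.1). We have $\psi(\tau')-\psi(\tau)\in I_6$.
The terms involving $g$ lie in $I_6$, and so do the products
$\xi_j\,\delta sv_i$ by Proposition 4.1 (b). Hence the left side of (5.1) is
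$\delta^2s^2q(v)$ plus a polynomial function of $(\tau',g,v)$ with values in
$I_6$.

By Proposition 4.1 (c), multiplication by $\delta^2s^2$ induces a linear
injection $S^2V/\Lambda\to R_6/I_6$. So (5.1) modulo $I_6$ defines exactly
the scheme $K_\Lambda$ in the variables $v$, and imposes no condition on
$\tau'$ and $g$. Choose a linear section of the surjection
$(\tau_0,\tau_1):R_5^{\,2}\to I_6$ to solve for $h$. This identifies $\HH_o$
with the product of $K_\Lambda$, the smooth variety of admissible bases
$\tau'$, the vector space $I_3^{\,k}$ and the kernel of that surjection.
$\Box$

\section{Completion of the proof of Theorem 1.3}

It remains to choose $V$ and $\Lambda$, and to pass from $X_3$ to $W$. In
this section, $\P(V)$ denotes the space of lines in $V$.

\medskip
{\bf Proposition 6.1} {\it Let $M$ be a projective scheme. In each of Cases I
and II, there exist $V$ and $\Lambda$ as in Proposition 3.2, an embedding
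$M\subset\P(V)$ and an open subscheme $K^o\subset K_\Lambda$, such that
$v\mapsto[v_1]$ is a smooth surjective morphism $K^o\to M$.}

\medskip
{\it Proof}. After a Veronese embedding, $M$ is cut out as a scheme by a
space of quadrics in some $\P(U)$ with $\dim U\geq2$. Let
$\Lambda_M\subset S^2U$ be the annihilator of this space. Then
$\hat M=\{u\neq0:\ u^2\in\Lambda_M\}$ is a $\CC^*$-bundle over $M$. In Case
I, take $V=U$, $\Lambda=\Lambda_M$ and $K^o=\hat M$.

In Case II, let $V=U_1\oplus U_2$ be the sum of two copies of $U$, with
$M\subset\P(U_1)$. Let $\Lambda$ be the image of $\Lambda_M$ under
$$S^2U\subset U\otimes U=U_1\otimes U_2\subset S^2V.$$
Write $v_1=(u_1,u_1')$ and $v_2=(u_2',u_2)$, and define $K^o$ by $u_1\neq0$
and $u_2\neq0$.

Consider a point of $K^o$ with values in a local ring, so that $u_1$ and
$u_2$ are unimodular. The components of $v_1v_2$ in $S^2U_1$ and $S^2U_2$ are
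$u_1u_2'$ and $u_1'u_2$. They vanish, which forces $u_1'=u_2'=0$. The
remaining component $u_1\otimes u_2$ is symmetric, so $u_2=cu_1$ for a unit
$c$. It lies in $\Lambda$ exactly when $u_1^2\in\Lambda_M$. Hence
$K^o\cong\hat M\times\CC^*$. $\Box$

\medskip
{\bf Proposition 6.2} {\it In Case I, composition with $\rho:X_3\to W$
restricts to an open immersion from the image of $\HH$ in $\Hom(Y,X_3)$ into
$\Hom(Y,W)$.}

\medskip
{\it Proof}. Composition with the birational morphism $\rho$ is injective on
surjective morphisms. So it suffices to show that it is \'etale at each $f$
in the image of $\HH$.

Let $Y^o=\{yw\neq0\}\subset Y$. We trivialize $E$ and $\Xi-2H$ on $Y^o$ by
$\varepsilon$ and $w$. Then $F$, $H$, $\Xi-F$ become $T$, $3T$, $5T$, and
$Y^o$ is the affine line bundle
$$\{\tau_0z_0+\tau_1z_1=\xi_1^2\}\longrightarrow B\setminus\Sigma,$$
a torsor under the line bundle $4T$. We claim that
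\begin{equation}
\begin{array}{c}
H^0(Y^o,T)=R_1,\qquad H^0(Y^o,3T)=R_3,\\[2pt]
H^0(Y^o,5T)=\CC z_0\oplus\CC z_1\oplus R_5 .
\end{array} \tag{6.1}
\end{equation}
Indeed, $\Sigma$ is a finite subset of the surface $B$. So a section of $jT$
which has degree $i$ along the fibers has its leading coefficient in
$R_{j-4i}$. This proves the first two equalities.

A section of $5T$ has the form $g_0+cz_1/\tau_0$ over $\{\tau_0\neq0\}$ and
$g_1-cz_0/\tau_1$ over $\{\tau_1\neq0\}$. Here $c\in R_1$, and $g_i$ is
regular on $\{\tau_i\neq0\}\subset B$. Thus
$$g_1-g_0=\frac{c\,\xi_1^2}{\tau_0\tau_1}.$$
Near a point of $\Sigma$, expand in the local coordinates $\tau_0,\tau_1$.
The left side has no term in $(\tau_0\tau_1)^{-1}$, and $\xi_1$ does not
vanish at the point. So $c$ vanishes on $\Sigma$, which means that
$c\in\Theta$. Subtracting a linear combination of $z_0$ and $z_1$, we may
assume that $c=0$. This proves (6.1).

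Now let $f_W$ be a deformation of $\rho\circ f$ over a local Artin algebra
$({\bf A},\mathfrak m)$. By (5.2), it maps
$Y^o_{\bf A}=Y^o\times{\rm Spec}\,{\bf A}$ into $\{t\neq0\}$, where $\O_W(1)$
is invertible. The sheaf $\O_W(15)$ is invertible on all of $W$, and its
pull-back deforms trivially because $H^1(Y,\O_Y)=0$. The kernel of
${\rm Pic}(Y^o_{\bf A})\to{\rm Pic}(Y^o)$ is
$H^1(Y^o,\O)\otimes\mathfrak m$, which has no torsion. So the pull-back of
$\O_W(1)$ to $Y^o_{\bf A}$ is the trivial deformation of $T$.

By (6.1), $f_W$ is therefore given on $Y^o_{\bf A}$ by sections
$$t'_0,t'_1\in R_1\otimes{\bf A},\qquad x'\in R_3\otimes{\bf A},\qquad
z'=\gamma(z+h)$$
which lift those of $f$. Here $\gamma\in{\rm GL}_2({\bf A})$ and
$h\in(R_5\otimes{\bf A})^2$. The section $t'_0z'_0+t'_1z'_1=x'^2$ is constant
along the fibers over $B\setminus\Sigma$. Hence $(t'_0,t'_1)\gamma$ is a
multiple of $(\tau_0,\tau_1)$ by an element of
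$H^0(B\setminus\Sigma,\O)\otimes{\bf A}={\bf A}$. In particular,
$t'_0,t'_1\in\Theta\otimes{\bf A}$.

By Proposition 5.1, $t',x',z'$ now extend over $Y$ as sections of
$F,H,\Xi-F$. Together with $y$ and $w$, they define a deformation $f'$ of
$f$. We have $\rho\circ f'=f_W$, because this holds on the schematically
dense open set $Y^o_{\bf A}$. Since $\rho$ is an isomorphism on
$\{yw\neq0\}$, the same density shows that $f'$ is unique. $\Box$

\medskip
{\it End of the proof of Theorem 1.3}. Given $M$, choose $V$ and $\Lambda$ by
Proposition 6.1, and construct $Y$ as in Section 4. It is a simply connected
projective manifold of dimension $\dim X$ by Proposition 4.2.

Let $\HH'\subset\Gamma\times\HH_o$ be the inverse image of $K^o$. It is an
open subscheme of $\HH$ by Proposition 5.3 (a). Propositions 5.3 (b) and 6.1
give a smooth surjective morphism $\mu:\HH'\to M$. By (5.3), $\mu$ sends
$(\tau',\xi',h)$ to the line in $\delta sV\cong V$ spanned by the
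$s$-component of $\xi'_1$. Here we use that $\xi_1$ and the elements of $I_3$
have no $s$-component, and that $\Gamma$ only rescales $\xi'_1$.

Let $\U$ be the image of $\HH'$ in $\Hom(Y,X)$. By Proposition 5.2, $\U$ is
open and consists of finite surjective morphisms, and $\HH'\to\U$ is \'etale
and surjective. By the last assertion of that proposition, the two pull-backs
of $\mu$ to $\HH'\times_\U\HH'$ agree. So $\mu$ descends to a morphism
$\U\to M$, which is smooth and surjective because $\mu$ is.

Cases I and II give (1) and (2) of Theorem 1.3. In Case I, Proposition 6.2
identifies $\U$ with an open subscheme of $\Hom^s(Y,W)$, which gives (3).
$\Box$

\medskip
{\bf Remark 6.3} In (1) and (2) of Theorem 1.3, one may also require $K_Y$ to
be ample. To see this, replace $Y$ by a double covering branched along a
smooth and sufficiently ample divisor. This covering is simply connected, by
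the argument given for $B$ in Section 4. The five spaces of sections in
Proposition 5.1 do not change. So Proposition 5.2 and the rest of the proof
remain valid, with the same scheme $\HH$.

\bigskip
\bigskip
{\bf References}
\medskip

[AN] Akahori, T. and Namba, M.: Examples of obstructed holomorphic maps.
Proc. Japan Acad. Ser. A {\bf 54} (1978) 189-191

[B] Benoist, O.: Le th\'eor\`eme de Bertini en famille. Bull. Soc. Math.
France {\bf 139} (2011) 555-569; arXiv:0911.1118

[C] Cox, D. A.: The functor of a smooth toric variety. Tohoku Math. J.
{\bf 47} (1995) 251-262

[H] Hwang, J.-M.: Unobstructedness of deformations of holomorphic maps onto
Fano manifolds of Picard number 1. J. reine angew. Math. {\bf 637} (2009)
193-205

[HKP] Hwang, J.-M., Kebekus, S. and Peternell, T.: Holomorphic maps onto
varieties of non-negative Kodaira dimension. J. Alg. Geom. {\bf 15} (2006)
551-561

[HM1] Hwang, J.-M. and Mok, N.: Finite morphisms onto Fano manifolds of
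Picard number 1 which have rational curves with trivial normal bundles.
J. Alg. Geom. {\bf 12} (2003) 627-651

[HM2] Hwang, J.-M. and Mok, N.: Birationality of the tangent map for minimal
rational curves. Asian J. Math. {\bf 8} (2004) 51-64

[KP] Kebekus, S. and Peternell, T.: A refinement of Stein factorization, and
deformations of surjective morphisms. Asian J. Math. {\bf 12} (2008) 365-389

[MN] Mukai, S. and Nasu, H.: Obstructions to deforming curves on a 3-fold, I:
A generalization of Mumford's example and an application to Hom schemes.
J. Alg. Geom. {\bf 18} (2009) 691-709

[N] Nori, M. V.: Zariski's conjecture and related problems. Ann. scient. Ec.
Norm. Sup. {\bf 16} (1983) 305-344

[V] Vakil, R.: Murphy's law in algebraic geometry: badly-behaved deformation
spaces. Invent. math. {\bf 164} (2006) 569-590

\end{document}
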